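\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\rmax}{\widetilde{max}}

\begin{document}

\title[Ball packings of solvmanifolds]{Symplectic ball packings of almost abelian solvmanifolds and $2$-step nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Volume is the only obstruction to packing a linear symplectic torus by balls. We prove the same for a class of symplectic manifolds fibred by coisotropic tori, which in general have no K\"ahler structure. For invariant symplectic forms of rational class, the result covers every almost abelian solvmanifold of dimension at least six and every $2$-step nilmanifold of dimension $2n$ with $b_1\geq n+2$ and $b_1>4n/3$. In particular, it determines their Gromov width.
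\end{abstract}

\maketitle

\section{Introduction}

A closed symplectic manifold $(M,\Omega)$ of dimension $2n$ has \emph{unobstructed ball packings} if every finite disjoint union of balls
$$
B^{2n}(c)=\{z\in\C^n : \pi|z|^2\leq c\}
$$
of total volume less than $\Vol(M)=\frac1{n!}\int_M\Omega^n$ embeds symplectically in $M$. The Gromov width of $M$, that is, the supremum of the $c$ for which $B^{2n}(c)$ embeds, is then $(\int_M\Omega^n)^{1/n}$. By \cite{Gr,MP}, holomorphic spheres can give further obstructions. It is a basic open problem to decide for which manifolds volume is the only one (see \cite{Bi2,Sc}).

For four-manifolds with $b^+=1$ the problem was treated by Biran \cite{Bi1} using Seiberg--Witten theory. In any dimension, Buse and Hind \cite{BH} showed that a rational symplectic manifold is fully packed by sufficiently many equal balls. The packings of a ball of dimension at least six were determined in \cite{OA}, as conjectured in \cite{SY}.

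The results closest to ours concern tori. Latschev, McDuff and Schlenk \cite{LMS} proved that every linear symplectic $4$-torus is fully filled by one ball. Entov and Verbitsky \cite{EV} proved that ball packings are unobstructed for all linear tori and for irreducible hyperk\"ahler manifolds. They choose a generic complex structure tamed by $\Omega$ and compute the K\"ahler cone of a blow-up with the theorem of Demailly and P\u{a}un \cite{DP}.

After tori it is natural to consider solvmanifolds $\Gamma\backslash G$, where $G$ is a simply connected solvable Lie group and $\Gamma$ is a lattice, with symplectic forms induced by left-invariant ones. They are aspherical, so they contain no holomorphic spheres. However, they are seldom K\"ahler; for instance, the only K\"ahler nilmanifolds are tori \cite{BG}. So the argument of \cite{EV} does not apply. To our knowledge, the Gromov width was not known for any non-toral symplectic nilmanifold of dimension at least six.

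In this paper we use complex geometry on the symplectic reductions of $M$ by central circles, rather than on $M$ itself. Cutting $M$ along these circles \cite{Le} gives a flat $(\PP^1)^r$-bundle over a torus, and this bundle is K\"ahler. We divide each ball into pieces, place the pieces near distinct fibres, and glue the cuts back. The resulting form is nondegenerate because its reductions tame complex structures.

We borrow several ideas. Generic tamed complex tori are used as in \cite{EV}. The pieces come from the diamond model of a ball \cite{Tr,LMS}. Moving slices of a domain around a handle goes back to Guth \cite{Gu}, and toric potentials are inserted by a regularized maximum as in \cite{WN}.

Our main result is Theorem \ref{main}. Recall that $G$ is \emph{almost abelian} if its Lie algebra $\g$ has an abelian ideal of codimension one. For solvmanifolds we obtain the following.

\medskip

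{\bf Theorem.} {\it Let $M=\Gamma\backslash G$ be a solvmanifold of dimension $2n$ with an invariant symplectic form whose class is a multiple of a rational class. Then $M$ has unobstructed ball packings in each of these cases:
\begin{enumerate}
\item $G$ is almost abelian and $n\geq3$;
\item $G$ is $2$-step nilpotent, $b_1(M)\geq n+2$, and either $b_1(M)>4n/3$ or the centre of $\g$ is larger than $[\g,\g]$.
\end{enumerate}}

\medskip

The first case includes nilmanifolds of arbitrarily large step and solvmanifolds with hyperbolic monodromy. The second includes all products of at least two Kodaira--Thurston manifolds, and the product of any symplectic $2$-step nilmanifold with $T^4$. No factor or fibre has to be large or small. For integral classes the Gromov width is at least $1$, so these manifolds satisfy the Big Ball conjecture \cite[Problem J.9]{Ev}. We do not treat dimension four, general irrational classes, or arbitrary nilmanifolds.

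\section{Preliminaries}

A $2$-form $\sigma$ \emph{tames} a complex structure $J$ if $\sigma(u,Ju)>0$ for $u\neq0$. This condition is convex in $\sigma$ and implies nondegeneracy. We put $T^r=(\R/\Z)^r$ and normalize $d^c$ so that $dd^c=\frac{i}{2\pi}\partial\overline\partial$. Thus $\omega_0=dd^c\pi|z|^2$ is the standard form on $\C^m$, and $\omega=dd^c\log(1+|w|^2)$ has area $1$ on $\PP^1$.

Let $(M,\Omega)$ be closed of dimension $2n$, with $n=r+m$. A \emph{coisotropic torus fibration of type $(r,m)$} is a bundle
$$
t=(t_1,\dots,t_r):M\longrightarrow B=\prod_{i=1}^r\R/a_i\Z
$$
with torus fibres $P_x$ and affine structure group, such that:
\begin{enumerate}
\item $\Omega$ restricts to a translation-invariant form on each fibre;
\item $T^r$ acts freely by translations of the fibres, and its generators $\xi_i$ satisfy $\iota_{\xi_i}\Omega=-dt_i$.
\end{enumerate}
The reduced spaces $A_x=P_x/T^r$ are tori of dimension $2m$ with linear symplectic forms $\sigma_x$. Since $\Omega$ is closed, $\sigma_x$ is constant in local affine trivializations. If $W=\int_{A_x}\sigma_x^m$, then $\Vol(M)=a_1\cdots a_rW/m!$.

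We will test nondegeneracy by linear symplectic reduction:

\smallskip

(R) {\it If a $2$-form $\Omega'$ satisfies $\iota_{\xi_j}\Omega'=-dt_j$ at a point for all $j$ in a set $S$, then it is nondegenerate there if and only if the form it induces on $\bigcap_{j\in S}\ker dt_j/\langle\xi_j:j\in S\rangle$ is nondegenerate.}

\smallskip

Fix a fibre $P\to A$. Let $J$ be a linear complex structure on $A$, and let $\alpha=(\alpha_1,\dots,\alpha_r)$ be a translation-invariant connection on $P\to A$. We call $(J,\alpha)$ \emph{generic} if every proper analytic subset of $A$ is finite, and no nontrivial integral combination of the $\alpha_i$ has integral periods. The second condition says that the associated flat line bundles $L_1,\dots,L_r$ are $\Z$-independent in $\mathrm{Pic}(A)$.

The pair $(J,\alpha)$ makes
$$
\varpi:X=P\times_{T^r}(\PP^1)^r\longrightarrow A
$$
a flat holomorphic bundle. Let $w_i$ be the fibre coordinates in a flat trivialization, and let $\omega_i$ be the form $\omega$ in the variable $w_i$. It is globally defined, so $X$ is K\"ahler. A \emph{face} of $X$ with free directions $I\subseteq\{1,\dots,r\}$ is obtained by setting each $w_j$, $j\notin I$, equal to $0$ or $\infty$. In particular $X$ itself is a face.

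\begin{lemma}\label{faces}
If $(J,\alpha)$ is generic, then every irreducible analytic subset $V\subseteq X$ is a face or lies in a fibre of $\varpi$.
\end{lemma}

\begin{proof}
If $V$ is not in a fibre, then $\varpi(V)=A$. For large $d$, the set $V$ is cut out by the sheaf
$$
\mathcal S=\varpi_*\big(\mathcal I_V\otimes\mathcal O(d,\dots,d)\big)\subseteq\bigoplus_{0\leq j_i\leq d}L_1^{j_1}\otimes\dots\otimes L_r^{j_r}.
$$
The Pl\"ucker coordinates of $\mathcal S$ are maps from $\det\mathcal S$ to tensor products of the $L_i$. Since $A$ has no divisors, each nonzero one is an isomorphism. By independence of the $L_i$, all the nonzero ones have the same weight for $(\C^*)^r$. Hence the general fibre of $\mathcal S$ is $(\C^*)^r$-invariant, and so is $V$. An invariant irreducible subset dominating $A$ is a face.
\end{proof}

We will assume that the fibration satisfies one of two conditions:
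\begin{itemize}
\item[(a)] $r\leq2m-3$;
\item[(b)] $m\geq2$, the affine bundle $M/T^r\to B$ is trivial, and either $r<2m$ or the linear monodromy of $M\to B$ fixes a vector outside $\langle\xi_1,\dots,\xi_r\rangle$.
\end{itemize}

\begin{lemma}\label{generic}
Assume {\rm(a)} or {\rm(b)}. Then there are smooth families $(J_x,\alpha_x)_{x\in B}$ of generic pairs, with $J_x$ arbitrarily close to a fixed family of $\sigma_x$-compatible complex structures. There are also arbitrarily many smooth injective maps $q_l:\R^r\to M/T^r$, with disjoint images, which lift the projection $\R^r\to B$.
\end{lemma}

\begin{proof}
By Ueno's theorem \cite[Theorem 10.9]{Ue}, a simple non-algebraic complex torus has no proper analytic subsets of positive dimension. The linear complex structures preserving a given rational subspace of dimension $2d$, $0<d<m$, form a submanifold of real codimension $2d(m-d)$. Those for which a given nondegenerate rational $2$-form has type $(1,1)$ form one of codimension $m(m-1)$. So $J_x$ only has to avoid countably many submanifolds of codimension at least $2m-2$. Likewise $\alpha_x$ has to avoid countably many affine subspaces of codimension $2m$. A coincidence between two values of the maps $q_l$ in the same fibre is also a condition of codimension $2m$.

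A compatible family exists, because compatible linear complex structures form a contractible space. In case (a) everything now follows from transversality.

In case (b), take $J_x$ constant and $q_l(x)=(x,p_l+\Lambda x)$, for very general points $p_l$ and a very general linear map $\Lambda$. If $r<2m$, choose $\alpha_x$ by transversality. Otherwise the fixed vector $u$ can be taken integral. Choose $\alpha_x$ so that the numbers $\alpha_{x,i}(u)$ are constant and, together with $1$, rationally independent. This is an affine condition on $\alpha_x$, so it can be imposed globally.
\end{proof}

We write $\rmax$ for the regularized maximum \cite[Lemma I.5.18]{De}. It is smooth, symmetric, convex and nondecreasing. It commutes with adding a constant to all arguments, and it differs from the maximum by at most $1$. An argument which is smaller than another by at least $2$ can be omitted. The gradient of $\rmax$ is a probability vector, and $\rmax$ preserves plurisubharmonicity and strict plurisubharmonicity.

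Let $\Delta=\prod_i[0,b_i]$, with $b_i>0$ rational. A \emph{profile} is a convex, rational, piecewise linear function $h:\Delta\to(0,\infty)$ which is strictly decreasing in each variable. Let $\mathcal V(h)$ be the set of vertices of $\{(\tau,\mu):\mu\geq h(\tau)\}$, and put
\begin{align*}
G_h(v,\rho)&=\rmax_{(\tau,\mu)\in\mathcal V(h)}\Big(\sum_i\tau_i\log|v_i|^2+\mu\rho\Big),\\
\Phi_h(v,\rho)&=G_h(v,\rho)-\sum_ib_i\log(1+|v_i|^2).
\end{align*}
There is a vertex over each corner of $\Delta$, so $\Phi_h$ is smooth on $(\PP^1)^r\times\R$. If $\rho(z)$ is plurisubharmonic, then $\sum b_i\omega_i+dd^c\Phi_h(v,\rho(z))\geq0$. The restriction of $h$ to a face of $\Delta$ is a profile in fewer variables.

\begin{lemma}\label{split}
There is $\rho_0\in\R$ such that
$$
G_h=b_i\log|v_i|^2+G_{h|\{\tau_i=b_i\}}\qquad\text{if }\rho\leq\rho_0\text{ and }|v_i|\geq1/2 .
$$
If $\rho$ stays in a compact interval, then $G_h=G_{h|\{\tau_i=0\}}$ for all sufficiently small $|v_i|$.
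\end{lemma}

\begin{proof}
Let $(\tau,\mu)$ be a vertex which does not lie over the facet in question, and let $\tau'$ be the projection of $\tau$ to that facet. The point $(\tau',h(\tau'))$ is a convex combination of vertices over the facet. So the argument of $\rmax$ given by $(\tau,\mu)$ exceeds the largest argument given by these vertices by at most
$$
(\tau_i-\tau_i')\log|v_i|^2+(\mu-h(\tau'))\rho .
$$
In the first case $\tau_i<\tau_i'$ and $\mu>h(\tau')$. In the second case $\tau_i>\tau'_i$. In both cases the expression is less than $-2$ in the stated range, and the argument can be omitted.
\end{proof}

We use the theorem of Demailly and P\u{a}un \cite[Theorem 0.1]{DP}: on a compact K\"ahler manifold, the K\"ahler cone is a connected component of the set of real $(1,1)$-classes $\gamma$ such that $\int_V\gamma^{\dim V}>0$ for all irreducible analytic subsets $V$.

Let $(J,\alpha)$ be generic, and take finitely many distinct points $p_k\in A$ and profiles $h_k$. Near $\varpi^{-1}(p_k)$ we use linear holomorphic coordinates $z$ centred at $p_k$, and fibre coordinates $v_i$ obtained from the $w_i$ by rotations of the sphere, which may depend on $k$. We assume that $|v_i|\in\{0,1,\infty\}$ when $w_i\in\{0,\infty\}$. For a face $Y$ with free directions $I$, let $\Delta_{k,Y}$ be the following face of $\Delta$: for each $j\notin I$, set $\tau_j=0$ if $v_j=0$ on $Y$, and $\tau_j=b_j$ otherwise.

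\begin{lemma}\label{potential}
Let $\kappa$ be a linear K\"ahler form on $A$, and let $a_i'>b_i$. Suppose that for every face $Y$
\begin{equation}\label{facevol}
\sum_k\int_{\Delta_{k,Y}}h_k^m\ <\ \prod_{i\in I}b_i\int_A\kappa^m .
\end{equation}
Then there is a smooth function $\varphi$ on the complement of $\Sigma=\bigcup_k\varpi^{-1}(p_k)$ such that $\kappa+\sum a_i'\omega_i+dd^c\varphi>0$, and $\varphi-\Phi_{h_k}(v,\log|z|^2)$ is constant near $\varpi^{-1}(p_k)$ for each $k$.
\end{lemma}

\begin{proof}
Write $\Phi_k=\Phi_{h_k}(v,\log|z|^2)$, and let $d$ be a common denominator of all the vertices. Near $\varpi^{-1}(p_k)$ consider the sections $v^{d\tau}z^\nu$ of $\mathcal O(db_1,\dots,db_r)$, where $(\tau,\mu)\in\mathcal V(h_k)$ and $|\nu|=d\mu$. They define an ideal sheaf $\mathcal I$ on $X$ with zero set $\Sigma$. Let $\Psi_k$ be $1/d$ times the logarithm of the sum of their squared norms. Then $\Psi_k=\Phi_k+O(1)$.

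By Hironaka's theorem there is a composition $p:Z\to X$ of blow-ups with smooth centres over $\Sigma$ such that $\mathcal I\mathcal O_Z=\mathcal O_Z(-dE)$, where $E$ is an effective $\mathbb Q$-divisor. Put
$$
\gamma_s=p^*\Big[s\kappa+\sum b_i\omega_i\Big]-[E].
$$
If $\widetilde Y$ is the strict transform of a face of dimension $e=m+|I|$, then
\begin{equation}\label{intersection}
\int_{\widetilde Y}\gamma_s^{e}=\frac{e!}{m!}\Big(s^m\prod_{i\in I}b_i\int_A\kappa^m-\sum_k\int_{\Delta_{k,Y}}h_k^m\Big).
\end{equation}
To see this, note that by Lemma \ref{split} the restriction $\Phi_k|_Y$ is, up to a constant, the function associated with the profile $h_k|\Delta_{k,Y}$. The terms containing $E$ are local near $\Sigma$ and do not involve $\kappa$. So they can be computed on the toric variety $(\PP^1)^I\times\PP^m$. There the ideal removes from the moment polytope the set
$$
\Big\{(\tau,y)\in\Delta_{k,Y}\times\R_+^m:\ \sum y_j<h_k(\tau)\Big\},
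$$
which has volume $\int h_k^m/m!$. The top self-intersection drops by $e!$ times this volume.

By \eqref{facevol} there is $s_0\in(0,1)$ such that all the numbers \eqref{intersection} are positive for $s\geq s_0$. Fix a K\"ahler form $\omega_Z$ on $Z$. For small $\epsilon>0$ we still have $\int_{\widetilde Y}(\gamma_s+\epsilon[\omega_Z])^e>0$ for all $s\geq s_0$, because the new terms have degree at most $m$ in $s$.

Let $\chi_k(z)$ be cut-off functions with values in $[0,1]$, equal to $1$ near $p_k$. The form $s\kappa+\sum b_i\omega_i+dd^c\sum\chi_k\Psi_k$ on $X\setminus\Sigma$ extends to a smooth representative of $\gamma_s$. It is semipositive near $p^{-1}(\Sigma)$, and its restriction to every other fibre of $Z\to A$ is semipositive. Hence $\gamma_s+\epsilon[\omega_Z]$ has positive degree on every irreducible analytic subset of a fibre, and it is K\"ahler for large $s$. By Lemma \ref{faces}, the only other irreducible analytic subsets of $Z$ are the $\widetilde Y$. The theorem of Demailly and P\u{a}un shows that $\gamma_s+\epsilon[\omega_Z]$ is K\"ahler for all $s\geq s_0$. Letting $\epsilon\to0$, we find that $\gamma_{s_0}$ is nef.

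For small $\epsilon>0$, the class $p^*[\kappa+\sum a'_i\omega_i]-(1+\epsilon)[E]$ is the sum of $(1+\epsilon)\gamma_{s_0}$ and the pull-back of a K\"ahler class. It therefore becomes K\"ahler after subtracting a suitable small effective exceptional divisor. A K\"ahler form in the resulting class gives a smooth function $\varphi'$ on $X\setminus\Sigma$ with
$$
\kappa+\sum a'_i\omega_i+dd^c\varphi'>0,\qquad \varphi'\leq(1+\epsilon)\Phi_k+O(1)\ \text{ near }\varpi^{-1}(p_k).
$$
Over a small ball around $p_k$, replace $\varphi'$ by $\rmax(\varphi',\Phi_k-C)$. For large $C$ nothing changes near the boundary of the ball. Since $\Phi_k\to-\infty$ uniformly as $z\to0$, the new function equals $\Phi_k-C$ near $\varpi^{-1}(p_k)$.
\end{proof}

\section{Main result}

For a linear torus the next statement is contained in \cite{EV}. We now allow the fibration to be twisted.

\begin{theorem}\label{main}
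Let $(M,\Omega)$ be a closed symplectic manifold with a coisotropic torus fibration of type $(r,m)$ satisfying {\rm(a)} or {\rm(b)}. Then $M$ has unobstructed ball packings.
\end{theorem}

\begin{proof}
Take finitely many $c_l>0$ with $\sum_lc_l^n/n!<\Vol(M)$. We will join $\Omega$, through cohomologous symplectic forms, to a form $\Omega_1$ for which the balls $B^{2n}(c_l)$ embed disjointly. By Moser's theorem this is enough.

\smallskip
\emph{Step 1. The pieces of the balls.}
The volume hypothesis reads
$$
\sum_l\int_{\R_+^r}\Big(c_l-\sum_is_i\Big)_+^m\,ds=\frac{m!}{n!}\sum_lc_l^n<a_1\cdots a_rW .
$$
Choose rational $b_i<a_i$ and $W_0<W$ so that the left side is less than $b_1\cdots b_rW_0$. Fix $a_i'\in(b_i,a_i)$, and an integer $K$ with $(2K-1)b_i>c_l+1$ for all $i,l$. Approximate $(c_l-s)_+$ uniformly on $[0,(2K+2)\sum b_i]$ by a convex, strictly decreasing, rational, piecewise linear function $H_l(s)>(c_l-s)_+$. We can do this so that
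\begin{equation}\label{total}
\sum_l\int_{\prod_i[0,(2K+2)b_i]}H_l\Big(\sum_is_i\Big)^m ds<b_1\cdots b_rW_0 .
\end{equation}

For $\tau\in[0,b_i]$ put $s_i(0,\tau)=\tau$, and $s_i(j,\tau)=(2|j|-1)b_i+2\tau$ for integers $j\neq0$. To each $l$ and each $k\in\Z^r$ with all $|k_i|\leq K$ we attach a profile and fibre coordinates:
$$
h_{l,k}(\tau)=H_l\Big(\sum_is_i(k_i,\tau_i)\Big),\qquad
v_i=\begin{cases}w_i&\text{if }k_i>0,\\ (w_i-1)/(w_i+1)&\text{if }k_i=0,\\ 1/w_i&\text{if }k_i<0.\end{cases}
$$
The rule preceding Lemma \ref{potential} assigns a value of $\tau_i$ to each of $w_i=0$ and $w_i=\infty$. The corresponding values of $s_i$ are
\begin{equation}\label{match}
s_i=|2k_i-1|b_i\ \text{ at }w_i=0,\qquad s_i=|2k_i+1|b_i\ \text{ at }w_i=\infty .
\end{equation}
So the profile of $(l,k)$ on the face $w_i=\infty$ equals the profile of $(l,k+e_i)$ on the face $w_i=0$.

Let $f\geq0$ be a convex function of one variable. In a free direction we have
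$$
\sum_{|j|\leq K}\int_0^{b_i}f(s_i(j,\tau))\,d\tau=\int_0^{(2K+1)b_i}f .
$$
In a fixed direction, the midpoint inequality for convex functions gives
$$
\sum_{|j|\leq K}f(|2j\pm1|b_i)\leq2\sum_{j=0}^Kf((2j+1)b_i)\leq\frac1{b_i}\int_0^{(2K+2)b_i}f .
$$
Apply these to the convex function $H_l(\sum s_i)^m$, one variable at a time. By \eqref{total}, every face $Y$ satisfies
\begin{equation}\label{allfaces}
\sum_{l,k}\int_{\Delta_{k,Y}}h_{l,k}^m<W_0\prod_{i\in I}b_i .
\end{equation}

\smallskip
\emph{Step 2. Tubes.}
Choose $(J_x,\alpha_x)$ and one map $q_l$ for each ball, as in Lemma \ref{generic}. Let $\sigma_x^{1,1}$ be the $(1,1)$-part of $\sigma_x$ with respect to $J_x$. Taking $J_x$ close to the compatible family and a constant $\vartheta<1$ close to $1$, we may assume that $\kappa_x=\vartheta\sigma_x^{1,1}$ is K\"ahler and $\int\kappa_x^m>W_0$ for all $x$.

Choose a lift of $q_l$ to $M$, and a unitary frame for $(J_x,\sigma_x^{1,1})$ along $q_l$. They give disjoint equivariant charts
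$$
(x,\theta,z)\in U\times T^r\times D
$$
in $M$, which we call \emph{tubes}. Here $U$ is an open box containing $\prod_i[-(K+2)a_i,(K+2)a_i]$, and $D\subset\C^m$ is a small ball. On each fibre, $z$ is a linear holomorphic coordinate, $\sigma_x^{1,1}=\omega_0$ and $\alpha_x=d\theta$. We shrink $U$ and $D$ when needed.

We claim that, by adding to $\Omega$ the differential of a $1$-form on $M/T^r$, we can obtain a form $\Omega'$, with reduced forms $\sigma_x'$, such that
\begin{equation}\label{normal}
\sigma_x'-\kappa_x\text{ tames }J_x,\qquad \Omega'=\sum dx_i\wedge d\theta_i+\omega_0\ \text{ on the tubes}.
\end{equation}
Write $\sigma_x-\sigma_x^{1,1}=d_z\eta_x$ in a tube, where $\eta_x$ has coefficients linear in $z$. Subtract $d(\chi'(x)\chi''(z)\eta_x)$ from $\Omega$, where $\chi'$ and $\chi''$ are cut-off functions. This changes the $(1,1)$-part of the reduced form by $O(\sup|z||d\chi''|)$. The change is arbitrarily small if $\chi''$ is a slowly varying function of $\log|z|$, so the first condition holds.

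On a smaller tube, the difference between the new form and $\sum dx_i\wedge d\theta_i+\omega_0$ is a closed form on $U\times D$ which vanishes on each $\{x\}\times D$. By the Poincar\'e lemma it equals $d(\sum u_i(x,z)dx_i)$. Cut off this primitive and subtract its differential. The reduced forms do not change, and the claim follows.

We also fix a $T^r$-invariant Ehresmann connection $\nabla$ on $M\to B$ which is the product connection on the tubes.

\smallskip
\emph{Step 3. A family of potentials.}
For $x$ in a neighbourhood of $\prod_i[-a_i,a_i]\subset\R^r$, let $X_x$ be the $(\PP^1)^r$-bundle over $A_x$. Mark the points $q_l(x+ka)\in A_x$, where $ka=(k_1a_1,\dots,k_ra_r)$. Give them the profiles $h_{l,k}$ and the coordinates $(w,z)$ coming from the tubes. The manifold $X_x$ is periodic in $x$, but the labels of the marked points are not.

By \eqref{allfaces}, Lemma \ref{potential} gives a potential for each $x$. Transported by $\nabla$, it is also a potential for all nearby parameters. Indeed, nothing changes near the marked fibres, and positivity is an open condition on the remaining compact set. A partition of unity in $x$ gives a smooth family $\varphi_x$ and a radius $\varepsilon>0$ such that, around each marked point, $\varphi_x-\Phi_{h_{l,k}}(v,\log|z|^2)$ is constant for $|z|\leq\varepsilon$. We take $\log\varepsilon^2$ below the constants $\rho_0$ of Lemma \ref{split}, for all our profiles and their faces.

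On $|z|\leq\varepsilon$, replace $\log|z|^2$ by
$$
\rho(z)=\rmax(\log|z|^2,\ \log\varepsilon^2-3).
$$
Now $\varphi_x$ is smooth on all of $X_x$, and $\kappa_x+\sum a_i'\omega_i+dd^c\varphi_x$ is K\"ahler.

Next we make $\varphi_x$ independent of $w_i$ near $w_i=0$ and $w_i=\infty$. Put
$$
\psi_i=\frac{a_i-a_i'}2\log\frac{|w_i|^2}{(1+|w_i|^2)^2},
$$
so that $a_i\omega_i+dd^c\psi_i=a_i'\omega_i$ away from these two faces. For $i=1,\dots,r$ in turn, replace $\varphi_x$ by
$$
\rmax(\varphi_x+\psi_i,\ \varphi_x|_{w_i=e}-C_i),
$$
where $e=0$ on $\{|w_i|\leq1\}$ and $e=\infty$ on $\{|w_i|\geq1\}$. The constant $C_i$ is large and independent of $x$. Then only the first argument matters outside an arbitrarily small neighbourhood of the two faces, and only the second matters very near them. Both arguments are K\"ahler potentials once $a_i'\omega_i$ is replaced by $a_i\omega_i$ in the background form. Using \eqref{normal}, we obtain:
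\begin{itemize}
\item[(P1)] $\sigma_x'+\sum a_i\omega_i+dd^c\varphi_x$ tames the complex structure of $X_x$.
\item[(P2)] $\varphi_x$ is independent of $w_i$ near $w_i=0$ and $w_i=\infty$, uniformly in $x$.
\item[(P3)] For $|z|\leq\varepsilon$ around the point labelled $(l,k)$,
$$
\varphi_x=\Phi_{h_{l,k}}(v,\rho(z))+\sum_if_{i,k_i}(w_i)+\mathrm{const},
$$
where $f_{i,j}$ depends only on $i$ and $j$. The form $\beta_{i,j}=(a_i-b_i)\omega+dd^cf_{i,j}$ is an area form on $\PP^1$. It is invariant under rotations of $v_i$ if $j\neq0$, and it is invariant on $\{|v_i|\leq2/3\}$ if $j=0$.
\end{itemize}
To check (P3), use Lemma \ref{split}. Near $w_i=e$, the function $\Phi_{h_{l,k}}(v,\rho(z))$ is the sum of a function of the other variables and a function $u(w_i)$ with $dd^cu=-b_i\omega$, where $u$ depends only on $i,k_i,e$. So $f_{i,k_i}=\rmax(u+\psi_i,u(e)-C_i)-u$ near $e$, and $f_{i,k_i}=\psi_i$ elsewhere. Near $e$, the form $\beta_{i,k_i}$ is a factor of a product K\"ahler form. Elsewhere it equals $(a_i'-b_i)\omega$.

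\smallskip
\emph{Step 4. Gluing.}
Put $w_i(t_i)=\sqrt{t_i/(a_i-t_i)}$ for $0<t_i<a_i$. Extend it by $0$ for $t_i\leq0$ and by $\infty$ for $t_i\geq a_i$. Choose $\delta>0$ so small that $w_i(t_i)$ lies in the neighbourhoods of (P2) whenever $t_i\leq2\delta$ or $t_i\geq a_i-2\delta$.

Choose smooth nondecreasing functions $g_i:\R\to\R$ with $g_i=0$ on $[\delta,a_i-\delta]$ and $g_i(t_i+a_i)=g_i(t_i)+a_i$. Put $g=(g_1,\dots,g_r)$. Parallel transport from $t$ to $g(t)$, for a connection compatible with the affine structure group, gives a map $F:M\to M$ covering $g$. It is $T^r$-equivariant and homotopic to the identity. On fibres it is an affine isomorphism preserving the forms $\sigma_x$.

Extend the $\alpha_x$ to a connection $\alpha$ on $M\to M/T^r$ which equals $d\theta$ on the tubes, and set
$$
\Omega_0=F^*\Omega'+d\Big(\sum_i(t_i-g_i(t_i))F^*\alpha_i\Big).
$$
Then $[\Omega_0]=[\Omega]$ and $\iota_{\xi_i}\Omega_0=-dt_i$. The forms induced on $A_t$ by $\Omega$ and $\Omega_0$ both tame $F^*J_{g(t)}$. By (R), the segment from $\Omega$ to $\Omega_0$ consists of symplectic forms.

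Extend the forms $d^c\varphi_x$ to a $1$-form on the total space $\bigcup_xX_x$ which vanishes on the horizontal spaces of $\nabla$. Let $\widehat M\to\R^r$ be the pull-back of $M\to B$. Over $\prod_i(-\delta,a_i+\delta)$, pull this $1$-form back to $\widehat M$ by the map
\begin{equation}\label{collapse}
p\longmapsto[F(p),w(t)]\in X_{g(t)},\qquad t=t(p),
\end{equation}
and call the result $\widehat\lambda$. By (P2), near a face the $1$-form is pulled back from that face. Hence $\widehat\lambda$ is smooth. Moreover, where $t_i$ is within $2\delta$ of $0$ or $a_i$, it is $\xi_i$-invariant and vanishes on $\xi_i$.

Let $\chi(t)=\prod\chi_i(t_i)$, where $\chi_i\geq0$ is supported in $(-\delta,a_i+\delta)$ and its translates by $a_i\Z$ sum to $1$. In particular $\chi_i=1$ on $[\delta,a_i-\delta]$. The sum of the deck translates of $\chi\widehat\lambda$ descends to a $1$-form $\lambda$ on $M$. We claim that
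$$
\Omega_u=\Omega_0+u\,d\lambda
$$
is symplectic for $0\leq u\leq1$.

Given a point, let $I$ be the set of $i$ for which $t_i$ has distance greater than $\delta$ from $a_i\Z$. For $j\notin I$ we have $\iota_{\xi_j}\Omega_u=-dt_j$ near the point. Fix these $t_j$ and divide by the corresponding circles. On this local reduced space, $x=g(t)$ and all translates of $\chi$ are constant. The map \eqref{collapse} identifies it with an open subset of the complex manifold $P_x\times_{T^r}(\PP^1)^I$, and $\Omega_0$ induces
$$
\sigma_x'+\sum_{i\in I}dt_i\wedge\alpha_{x,i}=\sigma_x'+\sum_{i\in I}a_i\omega_i .
$$
Each contributing translate of $\widehat\lambda$ regards this same complex manifold as a face of some $X_{x'}$, where $x'$ and $x$ have the same image in $B$. It induces on it the restriction of $d^c\varphi_{x'}$. By (P1), the form induced by $\Omega_u$ is a convex combination of taming forms. The claim follows from (R).

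\smallskip
\emph{Step 5. The balls.}
Pull the tubes back by $F$: the point over $t$ with coordinates $(t,\theta,z)$ is the one which $F$ maps to $(g(t),\theta,z)$. We restrict to $|z|\leq\varepsilon$ and $-Ka_i+\delta<t_i<(K+1)a_i-\delta$. The new tubes are embedded and disjoint, and on them $\Omega_0=\sum dt_i\wedge d\theta_i+\omega_0$. It remains to embed $B^{2n}(c_l)$ in the $l$-th tube, equipped with $\Omega_1$.

Divide this tube into the cells $k_ia_i<t_i<(k_i+1)a_i$. On the cell $k$, the relevant translate of \eqref{collapse} has fibre coordinates $w_i(t_i-k_ia_i)e^{2\pi\sqrt{-1}\theta_i}$, and it takes values near the marked fibre labelled $(l,k)$. By \eqref{match}, Lemma \ref{split} and (P3), the translates of $\widehat\lambda$ agree on their overlaps in the tube. So on the cell $k$, the form $\Omega_1$ is the restriction of the K\"ahler form on $(\PP^1)^r\times\{|z|\leq\varepsilon\}$ which, for $v\in(\C^*)^r$, equals
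$$
\omega_0+\sum_i\beta_{i,k_i}+dd^cG,\qquad G=G_{h_{l,k}}(v,\rho(z)).
$$

If $k_i=0$, a diffeomorphism of $\PP^1$ supported in $\{|v_i|>1/2\}$ makes $\beta_{i,0}$ rotation invariant. By Lemma \ref{split} it preserves $dd^cG$. We use the same diffeomorphism in all cells with $k_i=0$. The K\"ahler form is now invariant under the rotations of the $v_i$ and under $U(m)$. Its action coordinates are
$$
y_i=\tau_i+\int_{|v|\leq|v_i|}\beta_{i,k_i},\qquad
\mu=\pi|z|^2+\frac{\partial G}{\partial\log|z|^2},\qquad\text{where }\tau_i=\frac{\partial G}{\partial\log|v_i|^2}.
$$
Keeping the arguments of the $v_i$ and the direction of $z$, we get a symplectic map
$$
\Theta_k:(\PP^1)^r\times\{|z|\leq\varepsilon\}\longrightarrow\prod_iS^2(a_i)\times\C^m .
$$
Here $S^2(a_i)$ is the sphere with action coordinate $y_i\in[0,a_i]$, and the last component $\zeta$ satisfies $\pi|\zeta|^2=\mu$. The map $\Theta_k$ is an embedding, because on each stratum the action coordinates are the gradient of a strictly convex function of the logarithmic coordinates.

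On $|z|=\varepsilon$, the point $(\tau,\mu-\pi\varepsilon^2)$ is a convex combination of points of $\mathcal V(h_{l,k})$. Since $\tau_i\leq\min(y_i,b_i)$ and the profile is decreasing, we have there
\begin{equation}\label{boundary}
\pi|\zeta|^2\geq\pi\varepsilon^2+H_l\Big(\sum_iS_i\Big),\qquad S_i=s_i(k_i,\min(y_i,b_i)).
\end{equation}

Near $w_i=0$ and $w_i=\infty$, the map $\Theta_k$ is the product of an area-preserving map in $w_i$, which depends only on $(i,k_i)$, and the analogous embedding for the face. By \eqref{match}, the second factor is the same for the two adjacent cells. Remove from $S^2(a_i)$ the images of $w_i=0,\infty$. By Moser's theorem, we can identify what is left with the cylinder $(k_ia_i,(k_i+1)a_i)\times\R/\Z$, preserving area, so that the first factor becomes the identity near both ends.

The $\Theta_k$ then fit together to a symplectic embedding $\Theta$ of the tube in $(\R\times\R/\Z)^r\times\C^m$, with its standard form, and $\Theta$ respects the cells. By \eqref{match}, $S_i$ becomes a continuous function on the $i$-th cylinder. Over the union of the closed cells with all $|k_i|<K$, consider the connected set
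$$
\mathcal R=\Big\{\pi|\zeta|^2\leq H_l\Big(\sum_iS_i\Big)\Big\}.
$$
Its intersection with the image of $\Theta$ is nonempty. It is closed in $\mathcal R$ by compactness, and open in $\mathcal R$ by \eqref{boundary}. So the image of $\Theta$ contains $\mathcal R$.

For $0<s\leq c_l+1$, the set $\{S_i<s\}$ is open and connected, has area at least $s$, and lies in the closed pieces with $|k_i|<K$. Given a small $\epsilon>0$, we can therefore choose successively nested smooth discs of areas $\epsilon,2\epsilon,\dots$, with the $j$-th disc contained in $\{S_i<(j+1)\epsilon\}$, until the area exceeds $c_l$. Mapping round discs onto them gives an area-preserving embedding $\phi_i$ of $B^2(c_l)$ in the cylinder with
$$
S_i(\phi_i(u))\leq\pi|u|^2+2\epsilon .
$$
Take $\epsilon$ so small that $H_l(s)\geq c_l-s+2r\epsilon$ on the domain of $H_l$. Then
$$
(u_1,\dots,u_r,\zeta)\longmapsto(\phi_1(u_1),\dots,\phi_r(u_r),\zeta)
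$$
embeds $B^{2n}(c_l)$ symplectically in $\mathcal R$. This completes the proof.
\end{proof}

We can now deduce the theorem of the Introduction. We use the standard facts on lattices from \cite[Chapters II and III]{Ra}.

\begin{theorem}
Let $M=\Gamma\backslash G$ be a solvmanifold of dimension $2n$ with an invariant symplectic form $\Omega$ whose class is a multiple of a rational class. Suppose that one of the following holds:
\begin{enumerate}
\item $G$ is almost abelian and $n\geq3$;
\item $G$ is $2$-step nilpotent, $b_1(M)\geq n+2$, and either $b_1(M)>4n/3$ or the centre of $\g$ is larger than $[\g,\g]$.
\end{enumerate}
Then $M$ has unobstructed ball packings. In particular, its Gromov width is $(\int_M\Omega^n)^{1/n}$.
\end{theorem}

\begin{proof}
(1) We first choose the abelian ideal $\fa$ of codimension one so that $\Gamma$ meets $\exp\fa$ in a lattice. If $\g$ is not nilpotent, then $\fa$ is the nilradical, and this is Mostow's theorem. If $\g$ is nilpotent and $\dim[\g,\g]\geq2$, then $\fa=\{u:\operatorname{rank}\ad_u\leq1\}$, also after complexification, so $\fa$ is rational. Otherwise $\g$ is abelian, or it is the sum of the $3$-dimensional Heisenberg algebra and an abelian algebra. Then any rational hyperplane will do, provided that in the second case it contains the centre.

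Thus $M$ is an affine torus bundle over a circle. The restriction $\sigma$ of $\Omega$ to $\fa$ is a multiple of a rational form, so its kernel is spanned by a primitive lattice vector $\xi$. Take $u\notin\fa$. Since $d\Omega=0$, the map $\ad_u|_{\fa}$ is skew for $\sigma$. It therefore preserves $\R\xi$ and has trace zero on the symplectic space $\fa/\R\xi$. A group with a lattice is unimodular, so $[u,\xi]=0$.

Hence $\xi$ is central, and it generates a free circle action by translations of the fibres. The nonzero invariant form $\iota_\xi\Omega$ vanishes on $\fa$, so it equals $-dt$ for a suitable parametrization $\R/a\Z$ of the base. We obtain a coisotropic torus fibration of type $(1,n-1)$, which satisfies (a) because $n\geq3$.

(2) Put $\fk=[\g,\g]$, $r=\dim\fk=2n-b_1(M)$, and let $\fa$ be the $\Omega$-orthogonal of $\fk$. The condition $d\Omega=0$ reads
$$
\Omega([x,y],u)+\Omega([y,u],x)+\Omega([u,x],y)=0 .
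$$
Taking $u$ central shows that $\fa$ contains the centre, and hence $\fk$. Taking $x,y\in\fa$ shows that $\fa$ is abelian.

The torus $T^r=\exp\fk/(\Gamma\cap\exp\fk)$ acts freely on $M$. The map $x\mapsto\Omega(x,\cdot)|_{\fk}$ integrates to a surjective homomorphism $t:G\to\fk^*$ with kernel $\exp\fa$. If $\exp x\in\Gamma$ and $\exp\xi\in\Gamma\cap\exp\fk$, then $\Omega(x,\xi)$ is the period of $\Omega$ on the $2$-torus defined by these commuting elements. By rationality, $t(\Gamma)$ is a multiple of a rational lattice. The Smith normal form gives an integral basis $\xi_1,\dots,\xi_r$ of $\fk$ for which $t(\Gamma)=\prod a_i\Z$.

So $t$ induces a coisotropic torus fibration of type $(r,m)$, with $m=b_1(M)-n\geq2$. The map $M/T^r\to B$ is a surjective homomorphism of tori with connected kernel, and therefore a trivial affine bundle. The inequality $r<2m$ is equivalent to $b_1(M)>4n/3$. Finally, the monodromy acts on $\fa$ by the adjoint representation, so it fixes the centre. Thus (b) holds.

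In both cases Theorem \ref{main} applies.
\end{proof}

\end{document}
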